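\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}(k,p)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}

\title{Minimax risks for sparse regressions with non-Gaussian designs:\\ Universality and arithmetic phase transitions}
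\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the regression model $\Y=\X\theta_0+\eps$ with $n$ observations and a $k$-sparse vector $\theta_0\in\R^p$. For Gaussian designs, the minimax risk blows up when $k\log(p/k)$ exceeds $n$. Verzelen left open what happens for other designs and noises. We answer this question for estimation and prediction when the entries of $\X$ are independent with an arbitrary law $\mu$ of finite variance. If $k\log(p/k)/n$ has a finite positive limit, the minimax risk converges to an explicit constant that does not depend on $\mu$. Beyond this window, it equals $e^{\lambda}$ up to a power of $\lambda$, where $\lambda=2k\log(p/k)/(n-k)$, as long as $2k\log(p/k)/(n\log k)$ stays below a Diophantine exponent $d(\mu)\geq1$. For every $\mu$, this threshold is the best possible. For sign, genotype and other lattice designs, crossing it makes the risk jump to infinity, whereas the Gaussian risk remains finite. If $\mu$ is subgaussian, the upper bound holds for every covariance and is achieved by least squares.
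\end{abstract}

\section{Introduction}

The theory of sparse regression is most complete for Gaussian designs. Yet in many applications where $p$ is very large, the covariates take only a few values. Genotypes lie in $\{0,1,2\}$, and pooled tests and compressive sensors often use binary entries. When the sample is large enough, the law of the entries is known to matter little. This paper asks whether that remains true for the smallest sample sizes at which estimation is possible.

\subsection{Linear regression with a general design}

The observations are
\begin{equation}\label{model}
\Y=\X\theta_0+\eps\ ,\qquad \X=\bZ\Sigma^{1/2}\ .
\end{equation}
The $n\times p$ matrix $\bZ$ has independent entries with a law $\mu$ of mean $0$ and variance $1$, and $\Sigma$ is a covariance matrix. The noise is independent of $\bZ$. Its coordinates are independent with a density $f$ of mean $0$ and variance $1$, and $\E|\log f(\epsilon_1)|<\infty$. Other noise levels follow by scaling. The parameter belongs to the set $\Theta[k,p]$ of vectors with at most $k$ non-zero coordinates. The loss is the prediction error $\|\Sigma^{1/2}(\widehat\theta-\theta_0)\|^2$, which is also the estimation error when $\Sigma=I_p$.

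\subsection{Sparsity and ultra-high dimensionality}

Following Verzelen~\cite{V}, we call the problem \emph{ultra-high dimensional} when $k\log(p/k)$ is large compared to $n$. For Gaussian design and noise, he proved that the minimax risk lies between two expressions of the form
\[
C_1\frac kn\log\Big(\frac{ep}k\Big)\exp\Big[C_2\frac kn\log\Big(\frac{ep}{k}\Big)\Big]
\]
with different constants, provided that $k\le p^{1/3}$ and $k<n/4$. In the final discussion of~\cite{V}, he doubts that the upper bounds survive without Gaussianity in this regime, and he poses sharp bounds for other designs and noises as an open problem.

The difficulty is that $\exp[k\log(p/k)]$ supports compete for only $n$ observations. Each observation must then rule out a wrong candidate with a probability that is polynomially close to one, or closer. Such probabilities can be smaller than the error term in the central limit theorem.

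\begin{ex}[{\bf Motivating example}]
Take $p=k^3$, and compare a Gaussian design with a design of independent standardized genotypes. Our results show that both minimax risks equal $k^{4/(x-1)+o(1)}$ when $n\sim xk$ with $x>4$. For $1<x<4$, the Gaussian risk still follows this formula, but the risk for genotypes is infinite.
\end{ex}

\subsection{Minimax risks}

If $\mu$ has an atom, two columns of $\bZ$ coincide with positive probability, and the maximal expected loss is infinite. We therefore use quantiles, as in~\cite{SC16}. Fix $\delta\in(0,1)$ and set
\[
\cR[k,\Sigma]:=\inf\Big\{r>0:\ \inf_{\widehat\theta}\sup_{\theta_0\in\Theta[k,p]}
\P_{\theta_0}\big[\|\Sigma^{1/2}(\widehat\theta-\theta_0)\|^2>r\big]\le\delta\Big\}\ ,\qquad \cR[k]:=\cR[k,I_p]\ .
\]
None of the conclusions depends on $\delta$.

\subsection{Our contribution and related work}

\begin{enumerate}
\item {\bf Universality.} Under two moments only, every design law has the same minimax risk as the Gaussian law. This holds with the exact constant when $n$ is of order $k\log(p/k)$. It holds with the exact exponent in a large part of the ultra-high dimensional regime.
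\item {\bf The boundary of universality.} For every $\mu$, we identify the threshold up to which the Gaussian formula is valid. It is determined by how fast the characteristic function of $\mu$ can return to the unit circle.
\item {\bf A second phase transition.} For lattice designs, and for finitely supported designs with algebraic atoms, the risk is infinite beyond this threshold. This gives the first-order asymptotics of the smallest sample size that allows a finite risk.
\end{enumerate}

For Gaussian designs with $k\log(p/k)/n\to0$, the sharp constant is due to Su and Cand\`es~\cite{SC16} and, in expectation, to Guo et al.~\cite{GGWM}. For binary signals and Gaussian designs, Reeves, Xu and Zadik~\cite{RXZ} found an all-or-nothing transition at $n=2k\log(p/k)/\log(1+\|\theta_0\|^2)$. Our lower bound in the critical window rests on the same phenomenon. Conditions for support recovery in terms of mutual information appear in~\cite{SC17,WWR}. The number $2k\log(p/k)/\log k$ is the classical threshold for noiseless weighing of a $0/1$ signal~\cite{ER,FL}.

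The closest result on discrete designs is that of Ferber, Sah, Sawhney and Zhu~\cite{FSSZ}. They find the threshold for all $k$-tuples of columns of a sign matrix to be linearly independent when $k$ is proportional to $n$. A risk bound requires a sharp quantitative form of this independence. Wen, H\"aggblom and Yang~\cite{WHY} prove universality of extreme singular values of nearly square submatrices, for entries with a bounded density.

Our main estimate, Proposition~\ref{prop:main}, uses the scheme of Rudelson and Vershynin~\cite{RV09}, which splits the sphere into compressible vectors and level sets of a least common denominator. As in~\cite{LTV}, the denominator is adapted to $\mu$. The additional step is a volume bound for these level sets inside an arbitrary subspace (Lemma~\ref{lem:vol}). It relies on the Brascamp--Lieb inequality, which was applied to small ball probabilities in~\cite{RV15}. Diophantine conditions on characteristic functions come from work on the central limit theorem~\cite{AP,Bob}.

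\subsection{Organization of the paper}

Section~\ref{sec:not} sets the notation and Section~\ref{sec:main} summarizes the results. They are stated in Sections~\ref{sec:window}--\ref{sec:discrete} and discussed in Section~\ref{sec:disc}. The lower bounds are proved in Section~\ref{sec:lower}. The estimators are defined and analyzed in Section~\ref{sec:upper}. Section~\ref{sec:dev} contains the deviation inequalities.

\section{Notations and preliminaries}\label{sec:not}

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $l_2$ and $l_1$ norms, and $\cM$ for the collection of $k$-subsets of $\{1,\dots,p\}$. The space of vectors supported in $A$ is $\R^A$, and $x_A$ is the projection of $x$ on it. The symbol $\xi$ denotes a vector with independent coordinates of law $\mu$, and $N$ is an independent standard normal variable.

Limits are taken along sequences $(k,n,p)$ with $k\to\infty$, while $\mu$ and $f$ stay fixed. Except in Section~\ref{sec:discrete}, we assume that $n\ge(1+\kappa)k$ for a fixed $\kappa>0$. Set
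\[
H:=k\log(p/k)\ ,\qquad b:=\frac Hn\ ,\qquad \lambda:=\frac{2H}{n-k}\ ,\qquad L:=2+\lambda\ .
\]
Then $e^H\le\binom pk\le e^{H+k}$ and $2b\le\lambda\le Cb$. Constants $C$ depend only on $(\mu,f,\kappa)$ and may change at each occurrence.

Let $\varphi$ be the characteristic function of $\mu$. For a vector $x$, let $\varphi(x):=\prod_j\varphi(x_j)$. Define
\[
\psi(t):=1-|\varphi(t)|^2=2\,\E\sin^2[t(\xi_1-\xi_2)/2]\ ,\qquad \Psi(x):=\Big[\sum_j\psi(x_j)\Big]^{1/2}\ .
\]
Since $|\sin|$ is subadditive, Minkowski's inequality gives the first of the following bounds. The other two are immediate.
\begin{equation}\label{Psi}
\Psi(x+y)\le\Psi(x)+\Psi(y)\ ,\qquad \Psi(x)\le\|x\|\ ,\qquad |\varphi(x)|\le e^{-\Psi(x)^2/2}\ .
\end{equation}
As $\psi(t)\sim t^2$ at $0$, we can fix $t_\mu\in(0,1]$ such that $\psi(t)\ge t^2/2$ for $|t|\le t_\mu$.

\begin{defi}
The \emph{first resonance} at level $\tau>0$ and the \emph{arithmetic dimension} of $\mu$ are
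\[
\Lambda(\tau):=\inf\{t\ge t_\mu:\ \psi(t)\le\tau\}\ ,\qquad
d(\mu):=1+\liminf_{t\to\infty}\frac{2\log t}{\log[1/\psi(t)]}\ \in[1,\infty]\ .
\]
\end{defi}

If $\mu$ is supported by an arithmetic progression (a \emph{lattice law}), then $\psi$ has arbitrarily large zeros and $d(\mu)=1$. Under Cram\'er's condition $\limsup_{t\to\infty}|\varphi(t)|<1$, we have $\Lambda(\tau)=\infty$ for small $\tau$, and $d(\mu)=\infty$. This covers all laws with a density.

For a number $K$, consider the condition
\[
({\bf U}_K)\qquad\qquad K^{12}\le k\quad\text{and}\quad e^bK^{12}\le\sqrt k\,\Lambda(K^{12}/k)\ .
\]
We write $({\bf U})$ for this condition with $K=L^{C_0}$, where $C_0$ is the constant of Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:U}
If $\limsup 2b/\log k<d(\mu)$, then $({\bf U})$ eventually holds.
\end{lemma}

\begin{proof}
Here $L=O(\log k)$. If the limit superior is below $1$, use $\Lambda\ge t_\mu$. Otherwise, choose $x$ strictly between it and $d(\mu)$. Then $\psi$ has no positive zero, and $\psi(t)\ge t^{-2/(x-1)}$ for large $t$. Hence $\Lambda(\tau)\ge\tau^{-(x-1)/2}$ for small $\tau$, and $\sqrt k\,\Lambda(K^{12}/k)\ge k^{x/2-o(1)}$.
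\end{proof}

Finally, let $h$ denote differential entropy and set
\[
I(s):=h(\epsilon_1+\sqrt sN)-h(\epsilon_1)\ ,\qquad s\ge0\ .
\]
By de Bruijn's identity and the decay of Fisher information along the heat flow (see~\cite{Bar}), $I$ is a continuous, concave, increasing bijection of $[0,\infty)$.

\section{Main results}\label{sec:main}

Table~\ref{tab} gathers the values of $\cR[k]$. The first transition occurs when $b$ is of constant order, and is the same for all designs. The second occurs at $b=\frac12d(\mu)\log k$ and is absent for Gaussian designs.

\begin{table}[h]
\centering
\caption{The minimax risk $\cR[k]$ in the three regimes.}\label{tab}
\medskip
\begin{tabular}{l|c|c|c}
 & $b\to c\in(0,\infty)$ & $b\to\infty$, $\frac{2b}{\log k}<d(\mu)$ & $\frac{2b}{\log k}>d(\mu)$\\[3pt]\hline
Any law $\mu$ & $I^{-1}(c)+o(1)$ & $e^\lambda\lambda^{O(1)}$ & $\ge e^{\lambda}k^{\gamma}$ along a sequence\\
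Lattice or algebraic $\mu$ & $I^{-1}(c)+o(1)$ & $e^\lambda\lambda^{O(1)}$ & $+\infty$
\end{tabular}
\end{table}

A count explains the table. If $\theta_0$ is spread over its support and has squared norm $a$, a response carries about $\frac12\log a$ units of information. Locating the support takes $H$ units, and reading the $k$ coefficients takes $\frac k2\log a$ more. The two sides balance at $a=e^\lambda$. However, when the coefficients are equal, the noiseless response is a multiple of a sum of $k$ independent copies of $\xi_1$. For a lattice law, this sum carries only $\frac12\log k$ units, whatever the value of $a$. The upper bounds show that no other parameter creates an earlier obstruction.

\section{The critical window}\label{sec:window}

\begin{thrm}\label{thm:window}
Assume that $p/k\to\infty$ and $b\to c\in(0,\infty)$. For every design law $\mu$,
\[
\cR[k]\longrightarrow I^{-1}(c)\ .
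\]
The upper bound is achieved by the estimators $\widehat\theta^{J}$ of Section~\ref{sec:J}.
\end{thrm}

\begin{remark}{\bf [Effect of the noise]}
For Gaussian noise, the limit is $e^{2c}-1$. By the entropy power inequality, no other noise of variance one gives a larger limit. Thus the constant depends on the law of the noise, but not on the law of the design.
\end{remark}

\section{The ultra-high dimensional regime}\label{sec:ultra}

\begin{thrm}\label{thm:ultra}
Assume that $\lambda\to\infty$. The following statements eventually hold.
\begin{enumerate}
\item For every $\mu$, $\ \cR[k]\ge e^\lambda\lambda^{-C}$.
\item Under $({\bf U})$, and in particular if $\limsup2b/\log k<d(\mu)$, $\ \cR[k]\le e^\lambda\lambda^{C}$.
\item If moreover $\mu$ is subgaussian, then $\sup_\Sigma\cR[k,\Sigma]\le e^\lambda\lambda^C$. This bound is achieved by least squares over $\Theta[k,p]$.
\end{enumerate}
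\end{thrm}

\begin{remark}{\bf [Range of validity]}
For every $\mu$, Condition $({\bf U})$ holds when $b\le\frac12\log k-C\log\log k$. Under Cram\'er's condition, it holds when $\lambda\le k^{1/C}$. The estimators in parts 2 and 3 use neither $\mu$, nor $\Sigma$, nor the law or the level of the noise.
\end{remark}

\begin{remark}{\bf [Restricted eigenvalues]}
For subgaussian $\mu$ and under $({\bf U})$, the proof of part 3 shows that, with probability tending to one,
\[
\|\bZ x\|^2\ge ne^{-\lambda}L^{-C}\|x\|^2\quad\text{for all }x\in\Theta[k,p]\ .
\]
For signs and $k$ proportional to $n$, the range $2b<\log k$ is the range of linear independence found in~\cite{FSSZ}.
\end{remark}

The next result shows that $d(\mu)$ is the exact threshold for every law.

\begin{thrm}\label{thm:sharp}
For every $\mu$ and every real $x>d(\mu)$, there exist $\gamma>0$ and a sequence $(k,n,p)$ along which $2b/\log k\to x$ and $\cR[k]\ge e^\lambda k^\gamma$.
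\end{thrm}

\section{Discrete designs}\label{sec:discrete}

We say that $\mu$ has \emph{rank} $d$ if the differences of the points of its support generate a group $\Z\omega_1+\dots+\Z\omega_d$, where the $\omega_l$ are linearly independent over $\mathbb Q$. Lattice laws have rank one, and every finitely supported law has a rank.

\begin{thrm}\label{thm:wall}
Let $\mu$ be a lattice law or a finitely supported law, of rank $d$. If $b-\frac d2\log k\to\infty$, then eventually $\cR[k]=\infty$.
\end{thrm}

\begin{cor}\label{cor:wall}
Let $\mu$ be a lattice law, or a finitely supported law such that the ratios $\omega_l/\omega_1$ are algebraic. Then $d(\mu)$ equals the rank $d$. Assume that $p/k\to\infty$, fix $\kappa>0$ and set
\[
n_*:=\max\Big\{k,\ \frac{2k\log(p/k)}{d\log k}\Big\}\ .
\]
Eventually, $\cR[k]$ is infinite if $n\le(1-\kappa)n_*$ and finite if $n\ge(1+\kappa)n_*$.
\end{cor}

\begin{proof}
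Let $d\ge2$ and $\alpha_l=\omega_l/\omega_1$. As $\mu$ is finitely supported, $\sqrt{\psi(t)}$ is comparable to $\max_l\dist(t\omega_l/2\pi,\Z)$. This maximum is at least $C^{-1}\max_l\dist(q\alpha_l,\Z)$, where $q$ is the integer nearest to $t\omega_1/2\pi$. The two maxima agree when $t=2\pi q/\omega_1$.

By Dirichlet's theorem, $\max_l\dist(q\alpha_l,\Z)\le q^{-1/(d-1)}$ for infinitely many $q$. By Schmidt's theorem~\cite{Sch}, for each $\gamma>0$ this maximum exceeds $q^{-1/(d-1)-\gamma}$ for all large $q$. Hence $d(\mu)=d$.

If $n<k$, the restriction of $\X$ to any support has a kernel, and the risk is infinite. If $k\le n\le(1-\kappa)n_*$, apply Theorem~\ref{thm:wall}. At $n=\lceil(1+\kappa)n_*\rceil$ we have $\lambda\to\infty$, and Theorem~\ref{thm:ultra} applies. The risk is non-increasing in $n$.
\end{proof}

\begin{remark}{\bf [Three atoms]}
Let $\mu$ be a standardized law with support $\{0,1,\alpha\}$. If $\alpha$ is irrational with irrationality measure $\omega$, the same computation gives $d(\mu)=1+1/(\omega-1)$. Thus $d(\mu)=2$ for $\alpha=\sqrt2$ and for almost every $\alpha$, while $d(\mu)=1$ for Liouville numbers.
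\end{remark}

\section{Discussion}\label{sec:disc}

The blow-up described in~\cite{V} is not specific to Gaussian designs, and no independent design avoids it. What is specific to smooth designs is that the blow-up stays finite down to $n$ of order $k$. For a lattice design, no signal to noise ratio compensates for a sample size below $n_*$.

Several questions remain. Beyond the threshold $d(\mu)$, we determine the risk only for the laws of Corollary~\ref{cor:wall}. For correlated designs we obtain the worst case over $\Sigma$, but not the risk for a given $\Sigma$. We do not treat the testing problems of~\cite{V}. Finally, our estimators search over all supports and are not computationally efficient.

\section{Proofs of the minimax lower bounds}\label{sec:lower}

In this section $\Sigma=I_p$, and $\theta_0$ is drawn from a prior $\pi$ under which its support $S$ is uniform on $\cM$. We show that, for any sequence of estimators, the probability of a small loss tends to zero. We use some results of Sections~\ref{sec:upper} and~\ref{sec:dev}, whose proofs do not depend on this section.

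\begin{lemma}\label{lem:list}
\begin{enumerate}
\item Assume that $L\ge4$ and that the non-zero coordinates of $\theta_0$ are at least $\sqrt{a/k}$. Any estimator $\widehat\theta$ determines a list $\mathcal A\subset\cM$ of size at most $e^{3n}$ that contains $S$ whenever $\|\widehat\theta-\theta_0\|^2\le a/L$.
\item Let $B\subset\R^n$ be deterministic with $\P[\Y\in B]\to1$. Let $\mathcal T(\X,\Y)$ be a set whose prior mass is always at most $\rho$. Then $\P[\theta_0\in\mathcal T]\le e^{Cn}\vol(B)\rho+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat S=\{j:\widehat\theta_j\ge\frac12\sqrt{a/k}\}$ and $\mathcal A=\{A\in\cM:|A\triangle\widehat S|\le4k/L\}$. Each element of $S\triangle\widehat S$ adds at least $a/(4k)$ to the loss. Moreover, $|\mathcal A|\le(epL/4k)^{4k/L}\le e^{4H/L+k}\le e^{3n}$.

By the law of large numbers, $\prod_if(\epsilon_i)\le e^{Cn}$ with probability tending to one. Given $\X$, the density of $(\theta_0,\Y)$ with respect to the product of $\pi$ and Lebesgue measure is $\prod_if(\epsilon_i)$. Integrate it over the set where this bound holds, $\Y\in B$ and $\theta_0\in\mathcal T$.
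\end{proof}

\subsection{Proof of part 1 of Theorem~\ref{thm:ultra}}

Set $a=e^\lambda L^{-C_1}$, with $C_1$ to be chosen. Given $S$, let the coefficients be independent and uniform on $[\sqrt{a/k},2\sqrt{a/k}]$. Since $\E\|\Y\|^2\le5an$, the centered ball $B$ of radius $\sqrt{Lan}$ contains $\Y$ with probability tending to one. Its volume is at most $(CLa)^{n/2}$.

Apply Proposition~\ref{prop:main} to the $n\times k$ matrix formed by the columns in $S$. In this application $p=k$ and $H=0$, and we take $K=\min(L,k^{1/25})\to\infty$, where $L$ refers to the original problem. By Lemma~\ref{lem:emp} and Markov's inequality, $\R^k$ is tame with probability at least $1-5/K$. So, with probability tending to one, the following holds for $A=S$:
\begin{equation}\label{smin}
\|\X x\|\ge\sqrt nL^{-C}\|x\|\quad\text{for all }x\in\R^A\ .
\end{equation}
Let $\mathcal T$ be the set of vectors $\theta$ with $\|\Y-\X\theta\|\le2\sqrt n$ whose support belongs to $\mathcal A$ and satisfies \eqref{smin}. Each support contributes a set of diameter at most $4L^C$. Hence $\pi(\mathcal T)\le e^{3n-H}(L^C/\sqrt a)^k$. By Lemma~\ref{lem:list},
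\[
\P\big[\|\widehat\theta-\theta_0\|^2\le a/L\big]\le L^{Cn}e^{-H}a^{(n-k)/2}+o(1)=L^{Cn-C_1(n-k)/2}+o(1)\ .
\]
This tends to zero if $C_1$ is large enough.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Choose $d(\mu)<x_1<x_2<x$ and a sequence $t\to\infty$ along which $\psi(t)\le t^{-2/(x_1-1)}$. Take
\[
k=\lceil t^{2/(x_2-1)}\rceil\ ,\qquad n=k^2\ ,\qquad p=\lceil k^{1+xk/2}\rceil\ .
\]
Then $b=\frac x2\log k+o(1)$ and $\lambda=2b+o(1)$. For some $\gamma>0$ and all large $k$, we have $\psi(t)\le k^{-1-2\gamma}$ and $\sqrt k\,t\le e^bL^{-2}$.

Let $\theta_0=\sqrt{a/k}\,{\bf 1}_S$ with $a=e^{2b}k^{2\gamma}L^{-4}$, and let $W_i=\sum_{j\in S}\X_{ij}$. We have $|\E e^{\ii tW_i}|\ge1-k\psi(t)$. So there is a phase $\phi$ such that $\E[1-\cos(tW_i-\phi)]\le k^{-2\gamma}$. The point $\overline W_i$ of $(\phi+2\pi\Z)/t$ nearest to $W_i$ therefore satisfies
\[
\E(W_i-\overline W_i)^2\le Ck^{-2\gamma}t^{-2}\ ,\qquad \E\overline W_i^2\le Ck\ .
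\]
Let $B$ be the union of the balls of radius $\sqrt{Ln}\,(1+\sqrt{a/k}\,k^{-\gamma}/t)$ centered at the points $\sqrt{a/k}\,w$, where $w\in[(\phi+2\pi\Z)/t]^n$ and $\|w\|^2\le Lkn$. By Markov's inequality, $\P[\Y\in B]\to1$. There are at most $(C\sqrt{Lk}\,t)^n$ centers, so
\[
\vol(B)\le\big[CL(\sqrt k\,t+\sqrt a\,k^{-\gamma})\big]^n\le(Ce^b/L)^n\ .
\]
The list $\mathcal A$ has prior mass at most $e^{3n-H}$. By Lemma~\ref{lem:list}, the loss is at most $a/L$ with probability at most $(C/L)^n+o(1)$. Finally, $a/L\ge e^\lambda k^\gamma$ for large $k$.\qed

\subsection{Proof of Theorem~\ref{thm:wall}}

Write $\X_{ij}=x_0+\langle\zeta_{ij},\omega\rangle$, where the vectors $\zeta_{ij}\in\Z^d$ are independent and identically distributed with finite variance. Given $r>0$, take $\theta_0=3\sqrt r\,{\bf 1}_S$. An estimator with loss at most $r$ recovers $S$ by thresholding.

Given $(\X,\eps)$, the response depends on $S$ only through $U=(\sum_{j\in S}\zeta_{ij})_{i\le n}\in\Z^{dn}$. Define $w\to\infty$ by $w^d=e^bk^{-d/2}$. With probability at least $1-C/w$, $U$ lies in the ball of radius $\sqrt{wnk}$ around its mean. This ball contains at most $(Cwk)^{dn/2}\le(Ce^bw^{-d/2})^n$ integer points. Given $(\X,\eps)$, each of them accounts for at most one correctly recovered support. The probability of success is thus at most $C/w+(Cw^{-d/2})^n$. This bound tends to zero and does not depend on $r$.\qed

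\subsection{Proof of the lower bound in Theorem~\ref{thm:window}}

Fix $0<a<I^{-1}(c)$ and $\gamma>0$. Write $\theta^A=\sqrt{a/k}\,{\bf 1}_A$ and let $\theta_0=\theta^S$. Let $S'$ be a draw from the posterior distribution of $S$. We first prove that $|S\cap S'|/k\to0$ in probability.

Let $q$ be the density of $\epsilon_1+\sqrt aN$. Set $\ell(A)=\prod_if(Y_i-(\X\theta^A)_i)/q(Y_i)$, and let $\overline\ell$ be its average over $\cM$. Since $\overline\ell$ is the likelihood ratio of the data with respect to a probability measure, $\P[\overline\ell\le e^{-u}]\le e^{-u}$ for all $u$.

The function $\log q$ is continuous and $|\log q(y)|=O(1+y^2)$. The law of $Y_1$ converges to $q$ and has the same second moment, so $Y_1^2$ is uniformly integrable. The law of large numbers then gives $n^{-1}\log\ell(S)\to I(a)$ in probability.

Call $A$ \emph{typical} if $(A,\theta^A)$ is admissible (Definition~\ref{def:adm}) and its posterior mass $\ell(A)/[\binom pk\overline\ell]$ is at most $e^{n[I(a)-c+\gamma]}$. By the above and Lemma~\ref{lem:adm}, $S$ is typical with probability tending to one. The same holds for $S'$, which has the same joint law with the data.

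Condition on $S$ and fix $A$ with $|A\setminus S|=l$. Apply Lemma~\ref{lem:score} to $w=\theta^{A\setminus S}$. The vector $V=\Y-\X\theta^A+\X w=\eps+\X\theta^{S\setminus A}$ is independent of the columns in $A\setminus S$. By \eqref{mgf} and the concavity of $I$, the pair $(A,\theta^A)$ is admissible with probability at most
\[
|\mathcal G|\,e^{-n[I(al/k)-\gamma]}\le|\mathcal G|\,e^{-n[I(a)l/k-\gamma]}\ .
\]
There are at most $2^k\binom pl\le e^{n[cl/k+o(1)]}$ such sets $A$. Multiplying by the bound on the posterior mass gives
\[
\P\big[S'\text{ is typical},\ |S'\setminus S|=l\big]\le\exp\big\{-n\big[(1-l/k)(c-I(a))-2\gamma-o(1)\big]\big\}\ ,
\]
uniformly in $l$. Since $\gamma$ is arbitrary, $|S\cap S'|/k\to0$ in probability.

Now fix $a'<a$ and an integer $m$ with $a(m-1)/m>a'$. Let $S_1,\dots,S_m$ be conditionally independent posterior draws. For any estimator,
\[
\frac1m\sum_{i}\|\widehat\theta-\theta^{S_i}\|^2\ge\frac1{2m^2}\sum_{i,j}\|\theta^{S_i}-\theta^{S_j}\|^2\longrightarrow\frac{m-1}{m}\,a
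\]
in probability. So the probability that all $m$ squared distances are at most $a'$ tends to zero. By Jensen's inequality, this probability is at least $\P[\|\widehat\theta-\theta_0\|^2\le a']^m$.\qed

\section{Procedures and proofs of the minimax upper bounds}\label{sec:upper}

Fix $\theta_0\in\Theta[k,p]$ and a set $S\in\cM$ that contains its support. All estimates below are uniform in $\theta_0$. With probability tending to one, $\|\eps\|\le2\sqrt n$, and therefore $\|\eps\|_1\le2n$.

\subsection{Proof of parts 2 and 3 of Theorem~\ref{thm:ultra}}

\begin{defi}{\bf [Estimator $\widehat\theta^R$]}
A set $A\in\cM$ is \emph{regular} if $\|\X x\|_1\le Ln\|x\|$ for all $x\in\R^A$. The estimator $\widehat\theta^R$ minimizes $\|\Y-\X\theta\|_1$ over the vectors supported in a regular set. It is $0$ if no set is regular.
\end{defi}

\begin{lemma}\label{lem:reg}
Assume that $\Sigma=I_p$, that $({\bf U})$ holds, and that $L\to\infty$ or $k/n\to0$. With probability tending to one, $S$ is regular and every $\theta$ supported in a regular set satisfies
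\[
\|\theta-\theta_0\|\le e^{\lambda/2}L^C\,\|\X(\theta-\theta_0)\|_1/n\ .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:emp} and Markov's inequality, $S$ is regular with probability at least $1-4\sqrt{k/n}/(L-1)$. If $A$ and $S$ are regular, then $\|\X x\|_1\le\sqrt2Ln\|x\|$ on $\R^{A\cup S}$. The subspace $\R^A+\R\theta_0$ is then tame. Apply Proposition~\ref{prop:main} to these subspaces with $K=L^{C_0}$.
\end{proof}

If $S$ is regular, then $\|\X(\widehat\theta^R-\theta_0)\|_1\le2\|\eps\|_1\le4n$. Part 2 follows.

For part 3, consider the subspaces $E_A=\Sigma^{1/2}(\R^A+\R\theta_0)$. Let $F$ be any fixed subspace of dimension at most $n$. For subgaussian $\mu$ and $u\ge1$, the operator norm of $\bZ$ on $F$ is at most $C\sqrt{n+u}$ with probability at least $1-2e^{-u}$ \cite[Theorem 4.6.1]{Ver}. Apply this to the spaces $F=\{x_{T^c}:x\in E_A\}$ with $|T|\le m$. By \eqref{countT}, there are at most $e^{H+k+n}$ of them. Taking $u=H+k+2n$ shows that, with probability tending to one, $\|\bZ x\|_1\le C\sqrt L\,n\|x\|$ on all of them. Every $E_A$ is then tame.

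The least squares estimator satisfies $\|\bZ\Sigma^{1/2}(\widehat\theta-\theta_0)\|_1\le2\sqrt n\|\eps\|\le4n$. Proposition~\ref{prop:main} completes the proof.\qed

\subsection{The estimator $\widehat\theta^J$}\label{sec:J}

In the rest of this section, $\Sigma=I_p$ and the assumptions of Theorem~\ref{thm:window} hold. Then $L$ is bounded, $({\bf U})$ eventually holds, and
\[
\eta:=[(k+\log p)/n]^{1/8}\to0\ .
\]
Let $\varphi_\epsilon$ be the characteristic function of $\epsilon_1$. For a set $A$ and $\theta\in\R^A$, write $\widehat\epsilon=\Y-\X\theta$ and
\[
\Delta(A,\theta):=\sup\Big\{\Big|\frac1n\sum_ie^{\ii[t\widehat\epsilon_i+(\X u)_i]}-\varphi_\epsilon(t)\varphi(u)\Big|:\ u\in\R^A,\ \max(|t|,\|u\|)\le1/\eta\Big\}\ .
\]

\begin{defi}\label{def:adm}{\bf [Estimator $\widehat\theta^J$]}
A pair $(A,\theta)$ with $A\in\cM$ and $\theta\in\R^A$ is \emph{admissible} if $A$ is regular, $\|\widehat\epsilon\|_1\le2n$ and $\Delta(A,\theta)\le\eta$. A vector is admissible if it belongs to such a pair.

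Fix $a>I^{-1}(c)$. Let $\mathcal C$ be the set of admissible vectors that lie within distance $\sqrt{2a}$ of every admissible vector. The estimator $\widehat\theta^J$ is the center of the smallest ball containing $\mathcal C$, or $0$ if $\mathcal C$ is empty.
\end{defi}

\begin{lemma}\label{lem:adm}
With probability tending to one, $(S,\theta_0)$ is admissible and $\Delta(S\cup\{j\},\theta_0)\le\eta$ for all $j\le p$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:emp} to the cosine and the sine, in dimension at most $k+2$ and with radius $\sqrt2/\eta$. The expected deviations are $O(\eta^3)$. So the bound fails for a given $j$ with probability at most $2e^{-n\eta^2/32}=o(1/p)$. Regularity of $S$ follows from Lemma~\ref{lem:reg}.
\end{proof}

For a bounded Lipschitz function $g$ and for $V\in\R^n$, $w\in\R^p$, set
\[
T_g(V,w):=\frac1n\sum_i\Big[g\big(V_i-(\X w)_i\big)-\log G_w(V_i)\Big]\ ,\qquad G_w(y):=\E e^{g(y-\langle\xi,w\rangle)}\ .
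\]
If $w$ is fixed and $V$ is independent of the columns in the support of $w$, then
\begin{equation}\label{mgf}
\E e^{nT_g(V,w)}=1\ .
\end{equation}

\begin{lemma}\label{lem:score}
For all $M,\gamma>0$, there exist $\beta>0$ and a finite family $\mathcal G$ of bounded Lipschitz functions such that the following holds for large $n$. If $(A,\theta)$ is admissible and $w\in\R^A$ satisfies $\|w\|\le M$ and $\|w\|_\infty\le\beta$, then
\[
\max_{g\in\mathcal G}T_g(\widehat\epsilon+\X w,w)\ge I(\|w\|^2)-\gamma\ .
\]
\end{lemma}

\begin{proof}
Define $G^s(y)=\E e^{g(y-\sqrt sN)}$ and $J(g,s)=\E g(\epsilon_1)-\E\log G^s(\epsilon_1+\sqrt sN)$. We claim that $\sup_gJ(g,s)\ge I(s)$. This is clear for $s=0$. For $s>0$, let $f_s$ be the density of $\epsilon_1+\sqrt sN$, and first take $e^g=\min(f,1/u)+u$. Then $G^s\le f_s+u$, so $\liminf_{u\to0}J(g,s)\ge I(s)$ by monotone convergence. Mollifying $e^g$ makes $g$ Lipschitz and changes $J(g,s)$ arbitrarily little, by dominated convergence. This proves the claim.

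The functions $J(g,\cdot)$ and $I$ are continuous. By compactness, some finite family $\mathcal G$ satisfies $\max_{\mathcal G}J(g,s)>I(s)-\gamma/2$ for all $s\in[0,M^2]$.

Suppose that the lemma fails for this family. Then there is a sequence of counterexamples with $n\to\infty$, $\|w\|_\infty\to0$ and $\|w\|^2\to s$. By Lindeberg's theorem, $\langle\xi,w\rangle$ converges in law to $\sqrt sN$. Hence $G_w\to G^s$ uniformly. By admissibility and L\'evy's continuity theorem, the empirical law of the pairs $(\widehat\epsilon_i,(\X w)_i)$ converges weakly to the law of $(\epsilon_1,\sqrt sN)$. Therefore $T_g(\widehat\epsilon+\X w,w)\to J(g,s)$ for each $g\in\mathcal G$, a contradiction.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:window}}

We show that, with probability tending to one, every admissible $\theta$ satisfies $\|\theta-\theta_0\|^2\le2a$. Then $\theta_0\in\mathcal C$. The diameter of $\mathcal C$ is at most $\sqrt{2a}$ by construction. By Jung's theorem, a set of diameter $D$ in a Euclidean space lies in a ball of radius $D/\sqrt2$. Thus $\|\widehat\theta^J-\theta_0\|^2\le a$, which proves the upper bound.

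We work on the events of Lemmas~\ref{lem:reg} and~\ref{lem:adm}. Let $(A,\theta)$ be admissible. Since $\|\X(\theta-\theta_0)\|_1\le4n$, we have $\|\theta-\theta_0\|\le M$ for a constant $M$. Put $z=(\theta_0-\theta)_S$ and $w=\theta_{A\setminus S}$, so that
\[
\|\theta-\theta_0\|^2=\|z\|^2+\|w\|^2\ ,\qquad V:=\eps+\X z=\widehat\epsilon+\X w\ .
\]

\noindent{\bf Step 1: $\|z\|^2-\|w\|^2\to0$ and $\|w\|_\infty\to0$, uniformly.}
Let $0<t\le t_\mu/(1+M)$. Then $|\varphi_\epsilon(t)|\ge1/2$, and $|\varphi(tx)|\ge1/2$ whenever $\|x\|\le M$. Evaluating $n^{-1}\sum_ie^{\ii tV_i}$ with the two expressions of $V$ gives
\begin{equation}\label{cf}
\varphi(tz)=\varphi(tw)+O(\eta)\ .
\end{equation}
As $t\to0$, $-\log|\varphi(tx)|^2=t^2\|x\|^2(1+o(1))$ uniformly over $\|x\|\le M$. Letting $n\to\infty$ and then $t\to0$ in \eqref{cf} proves the first assertion.

Next, let $j\in A\setminus S$, and let $w'$ be $w$ with its $j$-th coordinate set to zero. Evaluating $n^{-1}\sum_ie^{\ii t(V_i-w_j\X_{ij})}$ in the same two ways gives
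\[
\varphi(tw')=\varphi(tz)\varphi(-tw_j)+O(\eta)=\varphi(tw')|\varphi(tw_j)|^2+O(\eta)\ ,
\]
where the second equality uses \eqref{cf}. Hence $t^2w_j^2/2\le\psi(tw_j)=O(\eta)$.

\medskip
\noindent{\bf Step 2: a bound on $\|w\|$.}
Choose $\gamma>0$ with $c+3\gamma<I(a)$, and let $\mathcal G$ be given by Lemma~\ref{lem:score}. For each $A\in\cM$, take $\eta$-nets of the balls of radius $M$ in $\R^S$ and in $\R^{A\setminus S}$. The total number of pairs $(\widetilde z,\widetilde w)$ of net points is at most $\binom pk(1+2M/\eta)^{2k}=e^{n(c+o(1))}$. By \eqref{mgf} and a union bound, with probability tending to one,
\[
T_g(\eps+\X\widetilde z,\widetilde w)\le c+\gamma\quad\text{for all these pairs and all }g\in\mathcal G\ .
\]
For each $g\in\mathcal G$, the map $(y,w)\mapsto\log G_w(y)$ is Lipschitz. Since $A$ and $S$ are regular, replacing $(z,w)$ by the nearest net points changes $T_g(\eps+\X z,w)$ by $O(\eta)$. Lemma~\ref{lem:score} applies by Step 1 and gives $I(\|w\|^2)\le c+3\gamma$ for large $n$. Therefore
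\[
\|\theta-\theta_0\|^2\le2I^{-1}(c+3\gamma)+o(1)\le2a\ .\qquad\qed
\]

\section{Deviation inequalities}\label{sec:dev}

The first lemma follows from symmetrization, the contraction principle and the bounded differences inequality~\cite{BLM}.

\begin{lemma}\label{lem:emp}
Let $V_1,\dots,V_n$ be independent and identically distributed in $\R^q$ with $\E\|V_1\|^2=q$, and let $\phi$ be $1$-Lipschitz. Then
\[
W:=\sup_{\|x\|\le R}\Big|\frac1n\sum_i\phi(\langle V_i,x\rangle)-\E\phi(\langle V_1,x\rangle)\Big|
\]
satisfies $\E W\le4R\sqrt{q/n}$. If $|\phi|\le1$, then $\P[W\ge\E W+u]\le e^{-nu^2/2}$ for all $u>0$.
\end{lemma}

Given $K$, set
\[
m:=\lfloor2k/K^2\rfloor\ ,\qquad \tau:=K^4/k\ ,\qquad \Lambda_*:=\Lambda(4\tau)\ ,\qquad G:=\sqrt k\,\Lambda_*\ .
\]

\begin{lemma}[Volume of the resonant set]\label{lem:vol}
Let $E\subset\R^p$ be a subspace of dimension $q$. Assume that $K\ge1$, $G<\infty$ and $0<D\le e^K$. Then
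\[
\vol_E\{y\in E:\ \|y\|\le4D,\ \Psi(y)\le2K\}\le e^{12k}\Big[\frac{CK^2}{\sqrt k}\Big(1+\frac DG\Big)\Big]^q\ .
\]
\end{lemma}

\begin{proof}
Write the projection on $E$ of the $j$-th basis vector as $\sqrt{c_j}\,u_j$ with $\|u_j\|=1$, omitting the indices for which $c_j=0$. Then $c_j\le1$, $\sum_jc_j=q$, and $\sum_jc_ju_ju_j^T$ is the identity on $E$. The geometric Brascamp--Lieb inequality~\cite{Ball} states that, for non-negative integrable functions $f_j$,
\[
\int_E\prod_jf_j(\langle y,u_j\rangle)^{c_j}\,dy\le\prod_j\Big(\int_\R f_j\Big)^{c_j}\ .
\]
Take
\[
f_j(z)=\exp\Big[-\frac{k}{K^2c_j}\psi(\sqrt{c_j}\,z)-\frac{kz^2}{2D^2}\Big]\ .
\]
The integrand equals $\exp[-k\Psi(y)^2/K^2-k\|y\|^2/(2D^2)]$, which is at least $e^{-12k}$ on the set under study. It remains to bound $\int f_j$.

Let $U=\{z:\psi(\sqrt{c_j}\,z)\le\tau c_j\}$. The complement of $U$ contributes at most $3De^{-K^2}/\sqrt k\le3/\sqrt k$. Now let $z,z'\in U$ with $|z-z'|<\Lambda_*$, and put $s=\sqrt{c_j}|z-z'|$. By \eqref{Psi}, $\psi(s)\le4\tau c_j\le4\tau$. Since $s<\Lambda_*$, this forces $s<t_\mu$, and then $s^2/2\le4\tau c_j$. Hence $|z-z'|\le\sqrt{8\tau}$.

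So $U$ has measure at most $\sqrt{8\tau}$ in each interval $[i\Lambda_*,(i+1)\Lambda_*)$. Its contribution is at most
\[
2\sqrt{8\tau}\sum_{i\ge0}e^{-i^2G^2/(2D^2)}\le\frac{CK^2}{\sqrt k}\Big(1+\frac DG\Big)\ .\qedhere
\]
\end{proof}

We call a subspace $E\subset\R^p$ \emph{tame} if $\|\bZ x_{T^c}\|_1\le Kn\|x_{T^c}\|$ for all $x\in E$ and all sets $T$ with $|T|\le m$. This property depends on $\bZ$.

\begin{prte}\label{prop:main}
There is a constant $C_0=C_0(\mu,\kappa)$ such that the following holds. Assume that $n\ge(1+\kappa)k$, that $K\ge L^{C_0}$ and that $({\bf U}_K)$ holds. Let $\mathcal E$ be a deterministic family of at most $\binom pk$ subspaces of $\R^p$, each of dimension at most $k+1$. With probability at least $1-2e^{-n/C}$,
\[
\|\bZ x\|_1\ge n\,e^{-\lambda/2}K^{-C}\|x\|\quad\text{for every tame }E\in\mathcal E\text{ and every }x\in E\ .
\]
\end{prte}

\begin{proof}
In this proof, the constants $C$ do not depend on $C_0$. Since $L\ge2$, taking $C_0$ large ensures that $K\ge CL^2$ for each of them. Condition $({\bf U}_K)$ gives $G\ge e^bK^{12}$ and $n\ge k\ge K^{12}$. In particular, $n-k-1\ge n/C$. It suffices to consider unit vectors $x$.

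\medskip
\noindent{\bf Step 1: compressible vectors.}
Call $x$ \emph{compressible} if $\|x_{T^c}\|\le K^{-2}$ for some $T$ with $|T|\le m$. The number of such sets $T$ is at most
\begin{equation}\label{countT}
\exp\Big[\frac{2k}{K^2}\log\frac{epK^2}{2k}\Big]\le e^{n/K}\ .
\end{equation}
We use the small ball method of~\cite{Men}. Let $c_0=(1-e^{-t_\mu^2/4})/2$. For a unit vector $y$, \eqref{Psi} gives $|\varphi(t_\mu y)|\le1-2c_0$. Since $1-\cos(t_\mu s)\le2\min(|s|,1)$, we get $\E\min(|\langle\xi,y\rangle|,1)\ge c_0$.

Apply Lemma~\ref{lem:emp} on each $\R^T$, with $\phi=\min(|\cdot|,1)$ and $u=c_0/4$. Outside an event of probability at most $e^{n/K-nc_0^2/32}$, every $m$-sparse vector $y$ satisfies $\|\bZ y\|_1\ge c_0n\|y\|/2$. A compressible $x$ in a tame subspace then satisfies
\[
\|\bZ x\|_1\ge c_0n/4-n/K\ge n/K\ .
\]

\noindent{\bf Step 2: denominators of incompressible vectors.}
Define
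\[
D_*:=\exp\Big[\frac{H+7n\log K}{n-k-1}\Big]\ ,\qquad D(x):=\min\big(D_*,\ \inf\{t\ge2K^3:\Psi(tx)\le K\}\big)\ .
\]
We have $K^7\le D_*\le e^{\lambda/2}K^C\le e^K$. We claim that, for incompressible $x$,
\begin{equation}\label{lcd}
D(x)<D_*\quad\Longrightarrow\quad D(x)>G/K\ .
\end{equation}
Let $t=D(x)<D_*$, so that $\Psi(tx)\le K$. At most $k/K^2$ coordinates satisfy $\psi(tx_j)>\tau$. At most $t^2/\Lambda_*^2$ coordinates satisfy $|tx_j|\ge\Lambda_*$. Every other coordinate has $|tx_j|<t_\mu$, hence $(tx_j)^2\le2\psi(tx_j)$. The restriction of $x$ to these other coordinates has norm at most $\sqrt2K/t\le K^{-2}$. Since $x$ is incompressible, $t^2/\Lambda_*^2>k/K^2$. This proves \eqref{lcd}.

\medskip
\noindent{\bf Step 3: a single vector.}
Let $1\le D\le D(x)$, $\rho=K/D$ and $W=\langle\xi,x\rangle$. For every real $y$, the Fourier representation of the Gaussian kernel and \eqref{Psi} give
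\[
\P[|W-y|\le\rho]\le2\,\E e^{-(W-y)^2/(2\rho^2)}\le2\,\E e^{-\Psi(Nx/\rho)^2/2}\ .
\]
When $2K^3\rho\le|N|<K$, we have $\Psi(Nx/\rho)>K$ by the definition of $D(x)$. The last expression is thus at most $2(2K^3\rho+3e^{-K^2/2})\le10K^4/D$. Summing over the intervals of length $2\rho$ centered at $2\rho\Z$ yields $\E e^{-|W|/\rho}\le20K^4/D$. The rows of $\bZ$ are independent, so
\begin{equation}\label{single}
\P\big[\|\bZ x\|_1\le2Kn/D\big]\le(20e^2K^4/D)^n\le(K^5/D)^n\ .
\end{equation}

\noindent{\bf Step 4: nets.}
Consider the levels $D=2^{-j}D_*\ge1$, $j\ge0$. There are at most $2K$ of them. For $E\in\mathcal E$, let $\mathcal V(E,D)$ be the set of incompressible unit vectors of $E$ with $D\le D(x)<2D$. Let $\mathcal N(E,D)$ be a maximal $1/D$-separated subset of it. These sets are deterministic. For each level, we bound the probability $P_D$ that some point of $\bigcup_E\mathcal N(E,D)$ satisfies the event in \eqref{single}.

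If $D=D_*$, the usual volume bound gives $|\mathcal N(E,D)|\le(3D_*)^{k+1}$. By the choice of $D_*$,
\[
P_{D_*}\le e^{H+k}\,3^{k+1}K^{5n}D_*^{-(n-k-1)}\le K^{-n}\ .
\]

Let $D<D_*$. If some $\mathcal V(E,D)$ is non-empty, then $D>G/(2K)$ by \eqref{lcd}. Group the points $x\in\mathcal N(E,D)$ according to the integer $t=\lceil D(x)\rceil$, which takes at most $3D\le e^{2n}$ values. Within a group, the points $tx$ are $1$-separated and satisfy $\Psi(tx)\le K+1$. The open balls of $E$ of radius $1/2$ around them are disjoint, and they lie in the set of Lemma~\ref{lem:vol}. Each has volume at least $(2k)^{-q/2}$, where $q=\dim E\le k+1$. Since $1+D/G\le3KD/G$, we obtain
\[
|\mathcal N(E,D)|\le e^{2n+12k}\big(CK^3D/G\big)^{k+1}\le K^{4n}(D/G)^{k+1}\ .
\]
Combining this with \eqref{single}, $G/D<2K$ and $G\ge e^bK^{12}$ gives
\[
P_D\le e^{H+k}K^{9n}G^{-n}(G/D)^{n-k-1}\le\big(2e^{b+1}K^{10}/G\big)^n\le K^{-n}\ .
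\]

\noindent{\bf Step 5: conclusion.}
With probability at least $1-2K^{1-n}$, every net point $x'$ of level $D$ satisfies $\|\bZ x'\|_1>2Kn/D$. Let $x$ be an incompressible unit vector of a tame $E\in\mathcal E$, and let $D$ be its level. There is a point $x'\in\mathcal N(E,D)$ with $\|x-x'\|\le1/D$. Tameness with $T=\emptyset$ gives $\|\bZ(x-x')\|_1\le Kn/D$. Therefore
\[
\|\bZ x\|_1\ge Kn/D\ge Kn/D_*\ge ne^{-\lambda/2}K^{-C}\ .
\]
Together with Step 1, this proves the proposition.
\end{proof}

\end{document}
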